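\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\M}{\mathcal M_\e}
\newcommand{\Se}{\mathcal S_\e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathsf B}
\newcommand{\Sig}{\bm\Sigma}
\newcommand{\bb}{\bm b}
\newcommand{\cc}{\bm c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
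\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Landau-Fermi-Dirac equation up to saturation]{The Landau-Fermi-Dirac equation with soft potentials up to the saturation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous Landau-Fermi-Dirac equation for all soft potentials $-3\le\gamma<0$ and all values of the quantum parameter below the saturation threshold. The initial datum is only assumed to have finite energy and positive Fermi-Dirac entropy. We show that every weak solution separates instantly from the Pauli bound, uniformly in velocity and for large times. We also bound its relative entropy from above and from below in terms of the energy initially carried by velocities larger than $t^{1/|\gamma|}$. With $s$ moments, this gives the optimal decay $t^{-(s-2)/|\gamma|}$ and uniform in time propagation of the moment of order $s$. The entropy and moment estimates are uniform in the classical limit, including for Coulomb interactions.
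\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the large time behaviour of the spatially homogeneous Landau-Fermi-Dirac (LFD) equation
\begin{equation}\label{LFD}
\partial_tf=\nabla\cdot\int_{\R^3}a(v-v_*)\big(F_*\nabla f-F\nabla f_*\big)\dd v_*,\qquad F=f(1-\e f),\qquad f(0)=\fin .
\end{equation}
Here $\e>0$ is the quantum parameter, a star denotes evaluation at $v_*$, and
\[
a(z)=|z|^{\g+2}\Pi(z),\qquad \Pi(z)=\mathrm{Id}-\frac{z\otimes z}{|z|^2},\qquad -3\le\g<0 .
\]
The value $\g=-3$ is the Coulomb case. We consider densities which obey the Pauli bound and are normalised by
\begin{equation}\label{norm}
0\le g\le\e^{-1},\qquad\int g\dd v=1,\qquad\int g\,v\dd v=0,\qquad\int g\,|v|^2\dd v=3 .
\end{equation}

For $-2<\g<0$, Alonso, Bagland, Desvillettes and Lods \cite{ABDL} proved that solutions stay away from the value $\e^{-1}$ and relax to equilibrium at an algebraic rate. They assume many moments and require $\e$ to be smaller than a threshold depending on $\fin$. They leave open the problem of obtaining a rate in the whole physical range of $\e$. We solve this problem for soft potentials, with the following features.
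\begin{itemize}
\item There is no smallness condition on $\e$, and no moment beyond the energy is required.
\item Very soft and Coulomb potentials are included.
\item The algebraic decay rate of the relative entropy is optimal.
\end{itemize}

\subsection{Thermal equilibrium}
A density satisfying \eqref{norm} exists only if $\e\le\e_{\rm sat}:=\frac{4\pi}3\,5^{3/2}$. When $\e=\e_{\rm sat}$, it is $\e^{-1}$ times the indicator function of a ball. When $\e<\e_{\rm sat}$, there is a unique Fermi-Dirac statistics
\[
\M(v)=\frac{a_\e e^{-b_\e|v|^2}}{1+\e a_\e e^{-b_\e|v|^2}},\qquad a_\e,b_\e>0,
\]
satisfying \eqref{norm}, see \cite[Proposition 3]{Lu}. The Fermi-Dirac, Boltzmann and relative entropies are
\begin{gather*}
\Se(g)=-\frac1\e\int\big[\e g\log(\e g)+(1-\e g)\log(1-\e g)\big]\dd v\ge0,\\
H(g)=\int g\log g\dd v,\qquad \cH_\e(g|\M)=\Se(\M)-\Se(g).
\end{gather*}
Our only assumption is that $\fin$ satisfies \eqref{norm} and, for some $\Lambda\ge1$,
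\begin{equation}\label{hyp}
\Se(\fin)\ge\Lambda^{-1},\qquad H(\fin)\le\Lambda .
\end{equation}
Such a $\Lambda$ exists exactly when $\e\fin$ is not an indicator function. This restriction is necessary, because otherwise $F=0$ and $\fin$ is a stationary weak solution. Since $\e\mapsto\Se(\fin)$ is nonincreasing, \eqref{hyp} for one value of $\e$ implies \eqref{hyp} for all smaller values.

\subsection{Notations}
We write $\jv=\sqrt{1+|v|^2}$, $z=v-v_*$ and
\[
\bm m_s(g)=\int g\jv^s\dd v,\qquad\cE(g,R)=\int_{|v|\ge R}g|v|^2\dd v,\qquad q_v(\xi)=|\xi|^2+|v\times\xi|^2 .
\]
The forms $q_v$ and $q_{v_0}$ are uniformly comparable when $|v-v_0|\le2$. We set
\[
b(z)=\nabla\cdot a(z)=-2|z|^\g z,\qquad \Sig=a*F,\qquad\bb[g]=b*g,\qquad\cc[g]=\nabla\cdot\bb[g].
\]
Thus $\cc[g]=-2(\g+3)|\cdot|^\g*g$ if $\g>-3$, and $\cc[g]=-8\pi g$ if $\g=-3$. When a density $g$ is under consideration, $F$ stands for $g(1-\e g)$. If $0<\e g<1$, we put
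\[
\phi=\frac g{1-\e g},\qquad h=\log\phi,\qquad\text{so that}\qquad F=\frac\phi{(1+\e\phi)^2},\qquad \nabla g=F\nabla h .
\]
The entropy production is then
\[
\D(g)=\frac12\iint FF_*|z|^\g\,\big|z\times(\nabla h-\nabla h_*)\big|^2\dd v\dd v_* .
\]
Unless stated otherwise, positive constants $c,C$ depend only on $\g$ and $\Lambda$. A constant $C_\e$ may also depend on a positive lower bound for $\e$.

\subsection{Weak solutions}
\begin{defi}\label{def}
A weak solution to \eqref{LFD} is a function $f\in C([0,\infty);\mathcal D'(\R^3))$ with $f(0)=\fin$, such that $f(t)$ satisfies \eqref{norm} and $\Se(f(t))\ge\Se(\fin)$ for all $t\ge0$, and such that for all $\varphi\in C_c^2(\R^3)$
\begin{equation}\label{weak}
\ddt\int f\varphi\dd v=\iint fF_*\big[a(z):D^2\varphi(v)+b(z)\cdot(\nabla\varphi-\nabla\varphi_*)\big]\dd v\dd v_* .
\end{equation}
\end{defi}

If $\varphi$ has bounded Hessian, the bracket is $O(|z|^{\g+2})$. By truncation and dominated convergence, \eqref{weak} extends to such $\varphi$.

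Weak solutions are constructed in \cite{ABDL} for $-2<\g<0$ and data with a moment of order larger than two, and in \cite{GGZ} for $\g=-3$ and data with three moments. We do not address existence here. Our results hold for every weak solution.

\subsection{Main results}
For a solution $f$ we write $\cH(t)=\cH_\e(f(t)|\M)$.

\begin{theo}\label{main}
Let $-3\le\g<0$ and $0<\e<\e_{\rm sat}$. Let $\fin$ satisfy \eqref{norm} and \eqref{hyp}, and let $f$ be a weak solution to \eqref{LFD}.
\begin{enumerate}
\item \textbf{No saturation.} For every $\tau>0$ there is $\kappa>0$ such that
\[
1-\e f(t,v)\ge\kappa\qquad\text{for all }t\ge\tau,\ v\in\R^3 .
\]
If $\g>-2$, then moreover $f(t,v)\le C_\tau\jv^{-1}$ for $t\ge\tau$, and $\kappa,C_\tau$ depend only on $\g,\Lambda,\tau$. If $\g\le-2$, then $\kappa$ also depends on a positive lower bound for $\e$.
\item \textbf{Two-sided relaxation estimate.} For all $k\ge0$ and $t\ge1$,
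\[
c\,\cE\big(\fin,Ct^{1/|\g|}\big)-Ce^{-ct^{1/(8|\g|)}}\le\cH(t)\le C_k\int\fin\jv^2\min\Big\{1,\frac{\jv}{t^{1/|\g|}}\Big\}^k\dd v .
\]
\item \textbf{Algebraic relaxation and uniform moments.} If $\bm m_s(\fin)<\infty$ for some $s>2$, then for all $t\ge0$
\[
\tfrac12\|f(t)-\M\|_{L^1}^2\le\cH(t)\le C_s\,\bm m_s(\fin)\,(1+t)^{-\frac{s-2}{|\g|}},\qquad\bm m_s(f(t))\le C_s\,\bm m_s(\fin).
\]
\end{enumerate}
The constants in \textup{(2)} and \textup{(3)} depend only on $\g,\Lambda$ and on $k$ or $s$.
\end{theo}

Taking $k=1$ gives a quantitative convergence for every datum of finite energy. The two bounds in (2) determine exactly which algebraic rates hold.

\begin{cor}\label{cor}
Under the same assumptions, let $\alpha>0$. Then $\cH(t)=O(t^{-\alpha})$ as $t\to\infty$ if and only if $\cE(\fin,R)=O(R^{-\alpha|\g|})$ as $R\to\infty$. If $\cE(\fin,R)\asymp R^{-\alpha|\g|}$, then $\cH(t)\asymp t^{-\alpha}$.
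\end{cor}

In particular, the exponent $\frac{s-2}{|\g|}$ in (3) cannot be increased. To see this, take $\fin$ of order $|v|^{-s-3-\delta}$ at infinity, with $\delta>0$ small.

The main theorem of \cite{ABDL} assumes $\g>-2$, $\e$ small and $s>14+6|\g|$, and it gives the exponent $\frac{s-8-6|\g|}{2|\g|}$. Its uniform bounds on the $L^1$ and $L^2$ moments of order $s$ require more than $2s+8+2|\g|$ initial moments. By (1) and (3), $s$ moments suffice.

A smallness condition on $\e$ also appears in \cite{ABL,ABDL2}. In the Coulomb case, Golding, Gualdani and Zamponi \cite{GGZ} prove convergence without rate for general data, and algebraic rates close to equilibrium. Golding and Henderson \cite{GH} prove non saturation on compact sets of time and phase space for the inhomogeneous Coulomb equation. Like them, we use the linear equation satisfied by $1-\e f$. Alonso and Lods \cite{AL} obtain a saturation gap and a rate for cold data for the Fermi-Dirac-Fokker-Planck equation, through an $L^1$ contraction. For the classical Landau-Coulomb equation, algebraic rates under higher moment assumptions are proved in \cite{CDH}. The idea that energy tails bound the rate from below goes back to \cite{CCL}, for the Boltzmann equation.

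Our proof obtains non saturation first, without using the convergence to equilibrium. The difficulty lies at large velocities. When $\g$ is close to $-3$, scaling shows that the diffusion generated by the bulk of the gas is too weak, given only finite energy, to dissolve a distant saturated region in unit time. Lemma \ref{iso} shows that the boundary layer of that region generates the missing diffusion. Non saturation then allows us to use an entropy inequality which holds for all $\e$, Proposition \ref{EEP}.

Three points remain open. We do not claim that the $L^1$ rate, which comes from Pinsker's inequality, is optimal. For $\g\le-2$, our constant $\kappa$ is not uniform as $\e\to0$. Finally, $\Lambda$ is necessarily large near $\e_{\rm sat}$, and we do not track the dependence of the constants on $\Lambda$, although every step is constructive.

\subsection{Organization of the paper}
Section \ref{s2} gathers the ellipticity estimates and the regularity of weak solutions. Section \ref{s3} controls the energy tails. Section \ref{s4} proves part (1) of Theorem \ref{main}. Section \ref{s5} establishes the entropy inequality and completes the proofs.

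\section{Preliminary results}\label{s2}

\subsection{Relative entropies}
Define
\[
\B_\e(x|y)=\int_y^x\log\frac{\sigma(1-\e y)}{y(1-\e\sigma)}\dd\sigma,\qquad\text{so that}\qquad\B_0(x|y)=x\log\frac xy-x+y .
\]
Comparing second derivatives in $x$ gives $\B_\e\ge\B_0\ge0$. Let $N$ be any function such that $N/(1-\e N)$ is an isotropic Gaussian, not necessarily centred. Then $\int\B_\e(g|N)+\Se(g)$ depends on $g$ only through its mass, momentum and energy. Hence, under \eqref{norm},
\begin{equation}\label{pyth}
\int\B_\e(g|N)=\cH_\e(g|\M)+\int\B_\e(\M|N)\ge\cH_\e(g|\M).
\end{equation}
Taking $N=\M$ and using Pinsker's inequality,
\begin{equation}\label{pinsker}
\cH_\e(g|\M)\ge\int\B_0(g|\M)\ge\tfrac12\|g-\M\|_{L^1}^2 .
\end{equation}

Since $0\le-(1-x)\log(1-x)\le x$ on $[0,1]$, we have $0\le\Se(g)+H(g)+\log\e\le1$. Therefore $\M$ and all the $f(t)$ belong to the class
\[
\cY=\big\{g\text{ satisfying \eqref{norm}}:\ \Se(g)\ge\Lambda^{-1},\ H(g)\le\Lambda+1\big\}.
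\]
As $H(\M)\ge-\frac32\log(2\pi e)$, we also get
\begin{equation}\label{Hbound}
\cH_\e(g|\M)\le H(g)-H(\M)+1\le C,\qquad g\in\cY .
\end{equation}

\subsection{General estimates}
We use the following consequence of the Remez inequality \cite{BG}. Let $A\subset B_r\subset\R^d$ have measure at least $\delta$, and let $P$ be a polynomial of degree at most two. If $\|P\|$ is the norm of its coefficients, then
\begin{equation}\label{remez}
\int_A|P|^2\ge c(d,r,\delta)\,\|P\|^2 .
\end{equation}

The next lemma is a variant of the ellipticity estimates in \cite{ABL,ABDL}.

\begin{lem}\label{ell}
There are $R_0,\eta>0$, depending only on $\Lambda$, such that for all $g\in\cY$ the set $G=\{|v|\le R_0:\ F\ge\eta\}$ has measure at least $\eta$. Moreover,
\begin{equation}\label{lower}
\Sig(v)\xi\cdot\xi\ge c\,\jv^\g q_v(\xi),\qquad v,\xi\in\R^3 .
\end{equation}
\end{lem}

\begin{proof}
The bounds on $H(g)$ and on the energy give $\int g\log_+g\le C$. So there are $R,\delta,K$ such that $\{|v|\le R,\ \delta\le g\le K\}$ carries half of the mass. This set has measure at least $1/(2K)$. If $\e\le1/(2K)$, then $F\ge\delta/2$ on it, which proves the first claim.

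If $\e>1/(2K)$, then $F\le K/2$ and $\Lambda^{-1}\le\Se(g)\le C\int F^{3/4}$. By H\"older's inequality, the region $|v|>R_0$ contributes $O(R_0^{-3/4})$ to this integral. The region $\{|v|\le R_0,\ F<\eta\}$ contributes at most $|B_{R_0}|\eta^{3/4}$. Choosing $R_0$ large and then $\eta$ small proves the first claim.

Finally, $\Sig(v)\xi\cdot\xi\ge c\jv^\g\int_G|v\times\xi-v_*\times\xi|^2\dd v_*$, and \eqref{lower} follows from \eqref{remez}.
\end{proof}

For $g$ satisfying \eqref{norm}, splitting the convolutions at $|z|=1$ gives
\begin{equation}\label{upper}
|\Sig|\le C_\e\jv^{(\g+2)_+},\qquad|\nabla\Sig|+|\bb[g]|+|\bb[F]|\le C_\e\jv^{(\g+1)_+},\qquad|\cc[g]|\le C_\e .
\end{equation}

\subsection{Consequences for weak solutions}
We recall the parabolic Harnack inequality in the form that we need.

\begin{theo}[Aronson and Serrin \cite{AS}]\label{harnack}
Let $u\ge0$ be a bounded weak solution in $L^2_tH^1_v$ of
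\[
\partial_tu=\nabla\cdot(A\nabla u-Wu)\qquad\text{in }(0,3\sigma)\times B_{2r}\subset\R\times\R^3 .
\]
Assume that $A$ is symmetric, $K^{-1}\le A\le K$ and $\|W\|_{L^\infty_tL^p_v}\le K$ for some $p>3$. Then $u$ is continuous and
\[
\sup_{B_r}u(\sigma)\le C(K,p,r,\sigma)\inf_{B_r}u(2\sigma).
\]
\end{theo}

\begin{prop}\label{reg}
Let $f$ be a weak solution, with $\fin$ satisfying \eqref{hyp}, and let $n=\e f$. Then $f\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$ and
\begin{equation}\label{lin}
\begin{aligned}
\partial_tf&=\nabla\cdot\big(\Sig\nabla f-(1-n)\bb[f]\,f\big),\\
\partial_t(1-n)&=\nabla\cdot\big(\Sig\nabla(1-n)+n\,\bb[f]\,(1-n)\big).
\end{aligned}
\end{equation}
For $t>0$, $f$ is continuous, $0<n<1$, and $\cH$ is locally absolutely continuous with $\cH'=-\D(f)$. In particular, $\int_0^\infty\D(f(t))\dd t\le C$.
\end{prop}

\begin{proof}
Equation \eqref{weak} reads $\partial_tf=\partial_i\partial_j(\Sig_{ij}f)-\nabla\cdot(\bb[F]f+\bb[f]F)$. Let $f_\delta$ be a mollification of $f$ in $v$. Since $\Sig$ is locally Lipschitz in $v$ and $f$ is bounded,
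\[
\partial_tf_\delta=\nabla\cdot(\Sig\nabla f_\delta+r_\delta),
\]
where $r_\delta$ is locally bounded uniformly in $\delta$. Testing with $\chi^2f_\delta$, for a cutoff $\chi$, and using \eqref{lower} gives the $L^2_tH^1_{\rm loc}$ bound. Then \eqref{lin} follows from $\nabla\cdot\Sig=\bb[F]$. At no time does $f$ or $1-n$ vanish identically. So Theorem \ref{harnack} on large balls gives continuity and $0<n<1$.

Let $\chi\in C^2_c$, and let $\beta$ be $C^{1,1}$ on the local range of $f$. Define $\Gamma(x)=\int_0^x\beta''(\sigma)\sigma(1-\e\sigma)\dd\sigma$. Testing \eqref{lin} with $\chi\beta'(f)$ gives
\begin{multline}\label{chain}
\ddt\int\chi\beta(f)+\int\chi\beta''(f)\,\Sig\nabla f\cdot\nabla f=-\int\chi\,\Gamma(f)\,\cc[f]\\
+\int\beta(f)\,\nabla\cdot(\Sig\nabla\chi)+\int\big(F\beta'(f)-\Gamma(f)\big)\bb[f]\cdot\nabla\chi .
\end{multline}
Take for $\beta(f)$ the integrand of $-\Se(f)$, so that $\beta''(f)=1/F$ and $\Gamma(f)=f$. Take $\chi=\chi_0(v/L)$, where $\chi_0=1$ on $B_1$. We have $|\beta(f)|+|F\beta'(f)|+f\le C_\e f^{3/4}$ and $\int_{|v|>L}f^{3/4}\le CL^{-3/4}$. By \eqref{upper}, the last two terms of \eqref{chain} tend to zero as $L\to\infty$. Thus
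\[
\ddt\Se(f)=\iint FF_*\,a\nabla h\cdot\nabla h+\int f\,\cc[f],
\]
and the double integral is finite for almost every $t$. At such times, $\iint a\nabla f\cdot\nabla f_*$ converges absolutely by the Cauchy-Schwarz inequality. Inserting $\chi\chi_*$ and integrating by parts twice shows that it equals $-\int f\cc[f]$, the cutoff errors being $O(1/L)$. Hence $\ddt\Se(f)=\D(f)$. The last claim follows from \eqref{Hbound}.
\end{proof}

From now on, $f$ denotes a solution as in Theorem \ref{main}.

\section{Estimates on the energy tails}\label{s3}

We show that the energy located beyond $|v|=R$ is essentially frozen during a time of order $R^{|\g|}$. The singular part of the kernel is controlled by the entropy production, as for Villani's H-solutions \cite{V}. This makes the constants independent of $\e$.

\begin{prop}\label{tail}
There is $C_1\ge1$ such that, for all $R\ge1$,
\begin{align}
\cE(f(t),2R)&\le C\,\cE(\fin,R)+Ce^{-cR^{1/8}},&&0\le t\le R^{|\g|+1/2},\label{tailup}\\
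\cE(\fin,2R)&\le C\,\cE(f(t),R)+Ce^{-cR^{1/8}},&&0\le t\le R^{|\g|}/C_1 .\label{taillow}
\end{align}
\end{prop}

\begin{proof}
Let $\ell=R^{15/8}$, and let $r=r(t)\in[2R^2,3R^2]$ be an affine function to be chosen. Set
\[
\Phi(x)=\ell\log\big(1+e^{(x-r)/\ell}\big),\qquad\varphi=\Phi(|v|^2),\qquad\omega=\Phi'(|v|^2),\qquad y(t)=\int f\varphi .
\]
The function $\omega\in(0,1)$ is radially increasing, and $\omega\le e^{-R^{1/8}}$ on $B_R$. We have $\Phi''(|v|^2)=\omega(1-\omega)/\ell$ and $\jv^2(1-\omega)\le CR^2$. Consequently,
\begin{equation}\label{w1}
\jv^2\Phi''(|v|^2)+\jv|\nabla\omega|\le CR^{1/8}\omega,\qquad|\nabla\log\omega|\le C .
\end{equation}
The inequalities $\frac x{1+x}\le\log(1+x)$ and $0\le\Phi(x)-(x-r)_+\le\ell$ give
\begin{gather}
\omega\le\varphi/\ell,\qquad|v|^2\omega\le2\varphi+6R^2\omega\le CR^{1/8}\varphi,\label{w2}\\
\tfrac14\cE(f(t),2R)\le y(t)\le2\,\cE(f(t),R)+\ell e^{-R^{1/8}}.\label{w3}
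\end{gather}
By \eqref{weak}, $y'=-r'\int f\omega+I_{\rm near}+I_{\rm far}$. The last two terms correspond to $|z|<1$ and $|z|\ge1$.

\emph{Step 1: the region $|z|<1$.} Since $a(z)z=0$, we have $\nabla\cdot(\one_{|z|<1}a)=\one_{|z|<1}b$. Integration by parts gives, for almost every $t$,
\[
I_{\rm near}=-\frac12\iint_{|z|<1}FF_*\,a(z)(\nabla h-\nabla h_*)\cdot(\nabla\varphi-\nabla\varphi_*).
\]
Truncation of $\varphi$ justifies this identity, because $\D(f)<\infty$. As $\Pi(z)v=\Pi(z)v_*$, \eqref{w1} gives
\[
|\Pi(z)(\nabla\varphi-\nabla\varphi_*)|\le2|v||\omega-\omega_*|\le CR^{1/8}|z|\sqrt{\omega\omega_*}\qquad\text{for }|z|<1 .
\]
By the Cauchy-Schwarz inequality and \eqref{w2},
\[
|I_{\rm near}|\le CR^{1/8}\sqrt{\D(f)}\int f\omega\le CR^{-7/4}\sqrt{\D(f)}\;y .
\]

\emph{Step 2: the region $|z|\ge1$.} The bracket in \eqref{weak} equals $4|z|^\g W(v,v_*)$, where
\[
W(v,v_*)=-(z\cdot v_*)(\omega-\omega_*)+|v\times v_*|^2\Phi''(|v|^2).
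\]
Hence
\[
I_{\rm far}=4\iint_{|z|\ge1,\ |v_*|\le|v|}|z|^\g\big[fF_*W(v,v_*)+Ff_*W(v_*,v)\big].
\]
The part $|v|\le R$ is $O(e^{-cR^{1/8}})$. For the remaining part, note that \eqref{w2} gives
\begin{equation}\label{w4}
\int_{|v|\ge R}f\omega|v|^{\g+1}\le CR^{\g-7/8}y .
\end{equation}

Suppose that $|v|\ge R$ and $|v|/2\le|v_*|\le|v|$. By \eqref{w1} and the monotonicity of $\omega$, we have $0\le\omega-\omega_*\le CR^{1/8}\omega|z|/|v|$. Also $|v\times v_*|\le|v_*||z|$. So both values of $W$ are $O(R^{1/8}\omega|z|^2)$. The integral of $f_*|z|^{\g+2}$ over these $v_*$, with $|z|\ge1$, is at most
\[
C|v|^{-2}\max\{1,|v|^{\g+2}\}\le C|v|^{\g+1}.
\]
By \eqref{w4}, this region contributes $O(R^{\g-3/4}y)$.

Suppose now that $|v|\ge R$ and $|v_*|<|v|/2$. Then $|z|\asymp|v|$ and
\begin{gather*}
|W(v,v_*)|\le C\omega\big(|v||v_*|+R^{1/8}|v_*|^2\big),\\
W(v_*,v)=-(z\cdot v)(\omega-\omega_*)+O\big(R^{1/8}|v|^2\omega_*\big).
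\end{gather*}
The term $W(v,v_*)$ is controlled by \eqref{w4}. The remainder in $W(v_*,v)$ contributes $O(R^{\g+1/8}\int f\omega)=O(R^{\g-7/4}y)$. Since $0\le z\cdot v\le2|v|^2$, the main term of $W(v_*,v)$ contributes $-\mathcal G$, where
\[
0\le\mathcal G\le C\int_{|v|\ge R}f|v|^{\g+2}\omega\le C_1R^\g\Big(y+R^2\int f\omega\Big)
\]
for some $C_1\ge1$.

\emph{Step 3: conclusion.} We have shown that
\[
\Big|y'+r'\int f\omega+\mathcal G\Big|\le C\Big(R^{\g-3/4}+R^{-7/4}\sqrt{\D(f)}\Big)y+Ce^{-cR^{1/8}}.
\]
By Proposition \ref{reg} and $|\g|\le3$, the coefficient of $y$ has integral at most $C$ on $[0,R^{|\g|+1/2}]$. Taking $r=2R^2$ and using $\mathcal G\ge0$, Gronwall's lemma and \eqref{w3} give \eqref{tailup}.

For $t\le R^{|\g|}/C_1$, take instead $r=3R^2-C_1R^{\g+2}t$. Then $-r'\int f\omega-\mathcal G\ge-C_1R^\g y$. Hence $y(t)\ge c\,y(0)-Ce^{-cR^{1/8}}$, which gives \eqref{taillow}.
\end{proof}

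\section{Pointwise bounds and non saturation}\label{s4}

\subsection{The case $-2<\g<0$}
Here we use the anisotropic change of variables of Cameron, Silvestre and Snelson \cite{CSS}.

\begin{prop}\label{moderate}
If $\g>-2$ and $\tau>0$, then $f(t,v)\le C_\tau\jv^{-1}$ for $t\ge\tau$.
\end{prop}

\begin{proof}
The set $\{v_*:|z|<\jv/2\}$ carries a mass at most $C\jv^{-2}$. Outside this set, $|z|^\g|z\times\xi|^2\le C\jv^\g\langle v_*\rangle^2q_v(\xi)$. Splitting the convolutions accordingly gives
\begin{equation}\label{modup}
\Sig\xi\cdot\xi\le C\jv^\g q_v(\xi),\qquad|\bb[f]|\le C\jv^{\g+1}+2\int_{|z|<1}|z|^{\g+1}f_*\dd v_* .
\end{equation}
Fix $p>3$ such that $|z|^{\g+1}\in L^p_{\rm loc}$. Let $v_0\in\R^3$ and $R=\langle v_0\rangle$. By Young's inequality, the last term in \eqref{modup} has norm at most $CR^{-2}$ in $L^p(B_2(v_0))$.

Let $T$ be the linear map equal to the identity on $v_0^\perp$ and to $R^{-1}$ on $\R v_0$. Then $q_{v_0}(T^{-1}\xi)=R^2|\xi|^2$. For $t\ge\tau$, consider
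\[
u(s,x)=f\big(t+(s-\tau)R^{-\g-2},\,v_0+Tx\big),\qquad(s,x)\in(0,3\tau)\times B_2 .
\]
It solves an equation as in Theorem \ref{harnack}, with
\[
A=R^{-\g-2}T^{-1}\Sig T^{-1},\qquad W=R^{-\g-2}T^{-1}(1-\e f)\bb[f].
\]
By \eqref{lower} and \eqref{modup}, $c\le A\le C$ and
\[
\|W\|_{L^\infty_sL^p_x}\le CR^{-\g-1}\big(R^{\g+1}+R^{1/p-2}\big)\le C .
\]
Therefore $f(t,v_0)=u(\tau,0)\le C_\tau\int_{B_1}u(2\tau,x)\dd x\le C_\tau R\cdot R^{-2}$.
\end{proof}

\subsection{The case $-3\le\g\le-2$}
In this range, finite energy does not give the upper bound on $\Sig$ in \eqref{modup}. We use a De Giorgi iteration based on the following isoperimetric inequality, which exploits the nonlinear dependence of $\Sig$ on the density.

\begin{lem}\label{iso}
Let $-3\le\g\le-2$, and let $g\in\cY\cap H^1_{\rm loc}$ be continuous. For $\frac14\le k<k'\le\frac12$, set
\[
u=\min\Big\{1,\frac{(\e g-k)_+}{k'-k}\Big\}.
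\]
There is $C$ such that, if $|v_0|\ge C$ and $1\le r-d<r\le2$, then
\[
\big|\{u=1\}\cap B_{r-d}(v_0)\big|^{\frac{23}{24}}\le Cd^{-32}\Big(\int_{B_r(v_0)}\Sig\nabla u\cdot\nabla u+\big|\{u>0\}\cap B_r(v_0)\big|\Big).
\]
\end{lem}

\begin{proof}
Let $R=|v_0|$. Use coordinates $v=(x,x_3)\in\R^2\times\R$ with the third axis along $v_0$. The energy bound and \eqref{lower} give, on $B_2(v_0)$,
\begin{equation}\label{i1}
|\{u>0\}\cap B_2(v_0)|\le CR^{-2},\qquad\Sig\nabla u\cdot\nabla u\ge cR^\g|\nabla u|^2+cR^{\g+2}|\nabla_xu|^2 .
\end{equation}
Set $\rho=R^{\frac{\g+2}2-\frac1{10}}$. For $-3\le\g\le-2$ we have
\begin{equation}\label{i2}
\rho\le R^{-1/10},\qquad R^{\g+2}=R^{1/5}\rho^2,\qquad\rho^3\ge\rho^{\g+6}\ge R^{-9/5}.
\end{equation}

\emph{Step 1.} Let $Q\subset B_2(v_0)$ be a coordinate cube of side $\rho$, and let $\cA_Q=\int_Q\Sig\nabla u\cdot\nabla u$. We claim that
\begin{equation}\label{cube}
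|\{u=1\}\cap Q|\le CR^{-1/5}\cA_Q .
\end{equation}
Suppose first that $u\le\frac12$ on at least half of each horizontal slice of $Q$. The two-dimensional Poincar\'e inequality for $(u-\frac12)_+$ gives $|\{u=1\}\cap Q|\le C\rho^2\int_Q|\nabla_xu|^2$. Then \eqref{cube} follows from \eqref{i1} and \eqref{i2}.

Otherwise, $u>\frac12$ on more than half of some slice. Consider the vertical segments crossing $Q$. Those on which $u$ never vanishes project onto a set of area at most $CR^{-2}/\rho$, which is less than $\rho^2/4$ for large $R$. So there is a planar set $P$ of area at least $\rho^2/4$ such that $\int|\partial_3u|\dd x_3\ge\frac12$ on the segment above almost every $x\in P$.

Let $v_*\in Q$ have horizontal component $x_*$. We have $\int_P|x-x_*|\dd x\ge c\rho^3$. The horizontal part of the cross product gives
\[
|x-x_*||\partial_3u|\le|(v-v_*)\times\nabla u|+\rho|\nabla_xu| .
\]
Integrating over $Q$, we obtain
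\begin{equation}\label{alt}
c\rho^3\le\int_Q|(v-v_*)\times\nabla u|\dd v+\rho\int_Q|\nabla_xu|\dd v\qquad\text{for all }v_*\in Q .
\end{equation}
Let $L=\{0<u<1\}\cap Q$. Then $\nabla u=0$ almost everywhere on $Q\setminus L$, and $0<|L|\le CR^{-2}$.

If the last term in \eqref{alt} is at least $c\rho^3/2$, the Cauchy-Schwarz inequality gives
\[
\cA_Q\ge cR^{\g+2}\rho^4/|L|\ge cR^{1/5}\rho^6R^2\ge cR^{-7/5}.
\]
If not, the first integral in \eqref{alt} is at least $c\rho^3/2$ for every $v_*\in Q$. Now $F\ge3/(16\e_{\rm sat})$ on $L$. Keeping only the contribution of $L$ to $\Sig$ and using the Cauchy-Schwarz inequality again,
\[
\cA_Q\ge c\rho^\g\int_L\int_Q|(v-v_*)\times\nabla u|^2\dd v\dd v_*\ge c\rho^\g\,|L|\,\frac{\rho^6}{|L|}\ge cR^{-9/5}.
\]
In both cases $\cA_Q\ge cR^{-9/5}\ge cR^{1/5}|\{u=1\}\cap Q|$, by \eqref{i1}. This proves \eqref{cube}.

\emph{Step 2.} Let $\nu=|\{u=1\}\cap B_{r-d}(v_0)|$, and let $J$ be the expression in parentheses in the statement. Sobolev's inequality with a cutoff, together with \eqref{i1}, gives
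\[
\nu^{1/3}\le CR^3d^{-2}J .
\]
If $d<2\rho$, then $R^3\le Cd^{-30}$, and the result follows because $\nu\le|B_2|$.

If $d\ge2\rho$, the cubes of a grid of side $\rho$ which meet $B_{r-d}(v_0)$ lie in $B_r(v_0)$. Summing \eqref{cube} gives $\nu\le CR^{-1/5}J$. The powers of $R$ then cancel in
\[
\nu^{23/24}=\nu^{15/16}\big(\nu^{1/3}\big)^{1/16}\le Cd^{-1/8}J .\qedhere
\]
\end{proof}

\begin{prop}\label{verysoft}
If $-3\le\g\le-2$ and $\tau>0$, then $\e f(t,v)\le\frac12$ for all $t\ge\tau$ and $|v|\ge R_1$. The radius $R_1$ depends only on $\g,\Lambda,\tau$ and on a positive lower bound for $\e$.
\end{prop}

\begin{proof}
Constants in this proof have the same dependence as $R_1$. By \eqref{upper}, the coefficients $\Sig,\bb[f],\bb[F],\cc[f]$ are bounded on $\R^3$. Fix $T\ge\tau$ and $v_0$ with $|v_0|$ large. For $j\ge0$, set
\[
k_j=\tfrac12-2^{-j-2},\qquad r_j=1+2^{-j},\qquad t_j=T-\tfrac\tau4(1+2^{-j}),
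\]
\[
e_j(t)=\big|\{\e f(t)>k_j\}\cap B_{r_j}(v_0)\big|,\qquad U_j=\int_{t_j}^Te_j(t)\dd t .
\]
Let $u_j$ be the function of Lemma \ref{iso} with levels $k_j,k_{j+1}$. Put $r_j'=(r_j+r_{j+1})/2$ and $\cA_j=\int_{B_{r_j'}(v_0)}\Sig\nabla u_j\cdot\nabla u_j$.

Apply \eqref{chain} with $\beta(0)=0$ and $\beta'(f)=u_j$. Choose $\chi$ supported in $B_{r_j}(v_0)$, equal to $1$ on $B_{r_j'}(v_0)$, and with $\|\chi\|_{C^2}\le C4^j$. The functions $\beta$, $\beta'$ and $\Gamma$ are bounded and vanish where $\e f\le k_j$. Moreover $\beta(f)\ge c2^{-j}$ where $\e f>k_{j+1}$. Hence
\[
\ddt\int\chi\beta(f)+c2^{-j}\cA_j\le C4^je_j,\qquad c2^{-j}e_{j+1}\le\int\chi\beta(f)\le Ce_j .
\]
Integrate in time and average the starting time over $(t_j,t_{j+1})$. This gives
\[
\sup_{[t_{j+1},T]}e_{j+1}+\int_{t_{j+1}}^T\cA_j\dd t\le C8^jU_j .
\]
By Lemma \ref{iso}, $e_{j+1}^{23/24}\le C2^{32j}(\cA_j+e_j)$ for almost every $t$. Therefore
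\[
U_{j+1}\le\sup_{[t_{j+1},T]}e_{j+1}^{1/24}\int_{t_{j+1}}^Te_{j+1}^{23/24}\dd t\le C2^{36j}U_j^{25/24}.
\]
Since $U_0\le C|v_0|^{-2}$, this recursion forces $U_j\to0$ when $|v_0|$ is large enough. By continuity, $\e f(T,v_0)\le\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (1)}
By Proposition \ref{moderate} or \ref{verysoft}, there is $R_1$ such that $1-\e f\ge\frac12$ for $t\ge\tau/2$ and $|v|\ge R_1$. Let $t\ge\tau$. Apply Theorem \ref{harnack} to the second equation in \eqref{lin}, with $r=R_1+1$ and $\sigma=\tau/2$. This gives
\[
\inf_{B_r}\big(1-\e f(t)\big)\ge c\,\sup_{B_r}\big(1-\e f(t-\tau/2)\big)\ge c/2 .
\]
The constant $c$ is independent of $t$, by \eqref{lower} and \eqref{upper}. When $\g>-2$, we use \eqref{modup} instead of \eqref{upper}, and then $R_1$ and $c$ are independent of $\e$. \qed

\section{Long-time behaviour}\label{s5}

\subsection{Entropy production estimates}
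In this subsection, $g\in\cY\cap H^1_{\rm loc}$ is continuous and $0<\e g<1$. The first lemma follows the moment method of Desvillettes \cite{D}, which was adapted to the LFD equation in \cite{ABDL2}. We integrate only over the set $G$ of Lemma \ref{ell}, so no lower bound on $1-\e g$ is needed.

\begin{lem}\label{fisher}
There is $\delta_0\in(0,1]$, depending only on $\g$ and $\Lambda$, with the following property. If $\D(g)\le\delta_0$, there are $\lambda\in[\frac13,C]$ and $p\in B_C$ such that $Y=\nabla h+\lambda v-p$ satisfies
\begin{equation}\label{Y}
\int F\jv^\g q_v(Y)\dd v\le C\,\D(g).
\end{equation}
\end{lem}

\begin{proof}
Write $\D=\D(g)$ and $X=\nabla h$. Let $\mu$ be the normalised Lebesgue measure on $G$, and set
\[
\Theta(v)^2=\int\big|(v-w)\times(X(v)-X(w))\big|^2\dd\mu(w).
\]
By Lemma \ref{ell}, $\int F\jv^\g\Theta^2\dd v+\int\Theta^2\dd\mu\le C\D$.

By \eqref{remez}, the Gram matrix of $1,w_1,w_2,w_3$ in $L^2(\mu)$ is bounded below. So there are affine functions $\psi_i$, with bounded coefficients, such that $\int\psi_i\dd\mu=0$ and $\int\psi_i\,w\dd\mu=\mathbf e_i$. Then
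\[
\int\psi_i(w)\,(v-w)\times(X(v)-X(w))\dd\mu(w)=-\mathbf e_i\times X(v)+\text{an affine function of }v .
\]
Since $X=-\frac12\sum_i\mathbf e_i\times(\mathbf e_i\times X)$, there are a matrix $L$ and a vector $p$ such that
\[
|X(v)-Lv-p|\le C\,\Theta(v).
\]
It follows that $\iint|(v-w)\times L(v-w)|^2\dd\mu\dd\mu\le C\D$. By \eqref{remez} in $\R^6$, the coefficients of the polynomial $z\times Lz$ are $O(\sqrt\D)$. This polynomial vanishes only when $L$ is scalar. Hence $|L+\lambda\,\mathrm{Id}|\le C\sqrt\D$ for some $\lambda\in\R$, and so $\int|Y|^2\dd\mu\le C\D$.

Replacing $X$ by $Y$ does not change $\Theta$. Using \eqref{remez} once more,
\[
c\,q_v(Y(v))\le\int|(v-w)\times Y(v)|^2\dd\mu(w)\le2\Theta(v)^2+C\jv^2\D .
\]
This proves \eqref{Y}.

It remains to bound $\lambda$ and $p$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on $B_K$, supported in $B_{2K}$, with $|\nabla\chi|\le2/K$ and $K\ge R_0$. Let $\bar v=\int F\chi v/\int F\chi$, so that $|\bar v|\le2\eta^{-2}$. By the energy bound, we can fix $K$, depending only on $\Lambda$, such that $\int g\,\nabla\cdot(\chi(v-\bar v))\ge2$.

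For a smooth field $\xi$ supported in $B_{2K}$, the identity $F\nabla h=\nabla g$ and \eqref{Y} give
\[
\int F(\lambda v-p)\cdot\xi=\int g\,\nabla\cdot\xi+O\big(\sqrt\D\,\|\xi\|_\infty\big).
\]
Taking $\xi=\chi(\lambda v-p)$ and using \eqref{remez}, we get $c(|\lambda|+|p|)^2\le C(|\lambda|+|p|)$. Taking $\xi=\chi(v-\bar v)$, we get
\[
\lambda\int F\chi|v-\bar v|^2\ge2-C\sqrt\D\ge1
\]
if $\delta_0$ is small. The last integral is at most $3$, so $\lambda\ge\frac13$.
\end{proof}

The next proof uses the comparison of quantum and classical relative entropies through $\phi=g/(1-\e g)$, which is due to Borsoni \cite{Bo}. It also uses the logarithmic Sobolev inequality on a ball $B$, see \cite{BL}. If $D^2V=\lambda\,\mathrm{Id}$ with $\lambda>0$, and if $u>0$ has the same integral over $B$ as $Ae^{-V}$, then
\begin{equation}\label{LSI}
\int_B\B_0(u|Ae^{-V})\le\frac1{2\lambda}\int_Bu\,|\nabla\log u+\nabla V|^2 .
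\end{equation}

\begin{prop}\label{EEP}
There is $\e_1>0$, depending only on $\g$ and $\Lambda$, with the following property. Assume that either \textup{(i)} $\e\le\e_1$, or \textup{(ii)} $1-\e g\ge\kappa>0$. Then, for all $R\ge2$,
\begin{equation}\label{eep}
\cH_\e(g|\M)\le C\Big(R^{|\g|}\D(g)+\cE(g,R)+e^{-cR^2}\Big).
\end{equation}
In case \textup{(ii)}, the constants also depend on $\kappa$.
\end{prop}

\begin{proof}
By \eqref{Hbound}, we may assume that $\D=\D(g)\le\delta_0$. Let $\lambda,p,Y$ be as in Lemma \ref{fisher}, and let $V=\lambda|v|^2/2-p\cdot v$. Set $K=1$ in case (i) and $K=1/\kappa$ in case (ii), and define
\[
\tilde\phi=\min\{\phi,K/\e\},\qquad S=\{\phi>K/\e\}.
\]
The set $S$ is empty in case (ii). In both cases $g\le\tilde\phi\le(1+K)g$, and $F\ge\tilde\phi/(1+K)^2$ outside $S$.

Choose $A$ such that $\cN=Ae^{-V}$ has the same integral as $\tilde\phi$ over $B_R$. As $\int_{B_2}g\ge\frac14$, we have
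\begin{equation}\label{gauss}
ce^{-C|v|^2}\le\cN\le Ce^{-c|v|^2}.
\end{equation}

\emph{Step 1: the ball.} Let $Z=\int_{B_R}\B_0(\tilde\phi|\cN)$. The field $\nabla\log\tilde\phi+\nabla V$ equals $Y$ outside $S$ and $\nabla V$ on $S$. By \eqref{LSI} and \eqref{Y},
\begin{equation}\label{Z1}
Z\le CR^{|\g|}\D+\frac C\e\int_{S\cap B_R}\jv^2 .
\end{equation}
We claim that
\begin{equation}\label{Z2}
Z\le C\big(R^{|\g|}\D+\cE(g,R)\big).
\end{equation}
This is clear in case (ii). In case (i), let
\[
\zeta=\min\{1,(1+\log(\e\phi))_+\},\qquad S'=\{\zeta>0\}=\{\e\phi>1/e\}.
\]
Then $\zeta=1$ on $S$, and $g\ge c/\e$ on $S'$. By \eqref{gauss}, if $\e_1$ is small enough, then on $S'$
\begin{equation}\label{big}
\log(\tilde\phi/\cN)\ge2+c\jv^2,\qquad\text{and hence}\qquad\B_0(\tilde\phi|\cN)\ge c\,\e^{-1}\jv^2 .
\end{equation}

For $v_0\in\mathbb Z^3$, let $\chi$ be a cutoff equal to $1$ on $B_1(v_0)$ and supported in $B_2(v_0)$. The form $q_{v_0}$ has determinant $\langle v_0\rangle^4$. A linear change of variables in Sobolev's inequality therefore gives
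\[
\|\chi\zeta\|_{L^6}^2\le C\langle v_0\rangle^{-4/3}\int q_{v_0}(\nabla(\chi\zeta)).
\]
Also $|S'\cap B_2(v_0)|\le C\e\langle v_0\rangle^{-2}$. By H\"older's inequality,
\[
\int_{B_1(v_0)}\jv^2\zeta^2\le C\e^{2/3}\langle v_0\rangle^{-2/3}\int_{B_2(v_0)}\big(q_v(\nabla\zeta)+\jv^2\zeta^2\big).
\]
Now $\nabla\zeta=\one_{S'\setminus S}(Y-\nabla V)$, where $F\ge c/\e$ on $S'\setminus S$, and $q_v(\nabla V)\le C\jv^2$. Sum over the $v_0$ for which $B_1(v_0)$ meets $B_R$. Using \eqref{Y} and \eqref{big}, we obtain
\begin{align*}
\frac1\e\int_{S\cap B_R}\jv^2&\le C\e^{2/3}\Big(R^{|\g|}\D+\frac1\e\int_{S'\cap B_{R+3}}\jv^2\Big)\\
&\le C\e^{2/3}\big(R^{|\g|}\D+Z+\cE(g,R)\big).
\end{align*}
Inserting this in \eqref{Z1} and taking $\e_1$ small proves \eqref{Z2}.

\emph{Step 2: the exterior.} We have $|\nabla\sqrt g|^2\le\frac14F|\nabla h|^2$. So \eqref{Y} and Sobolev's inequality give $\|\jv^\g g\|_{L^3}\le C$. By \eqref{gauss},
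\[
\B_0(\tilde\phi|\cN)\le Cg\big(\jv^2+\log_+g\big)+\cN\le Cg\jv^2+Cg^{4/3}e^{-\jv^2/3}+\cN .
\]
H\"older's inequality then yields
\begin{equation}\label{ext}
\int_{|v|\ge R}\B_0(\tilde\phi|\cN)\le C\,\cE(g,R)+Ce^{-cR^2}.
\end{equation}

\emph{Step 3: comparison.} Let $N=\cN/(1+\e\cN)$. A change of variable gives
\[
\B_\e(g|N)=\int_\cN^\phi\log\frac x\cN\,\frac{\mathrm dx}{(1+\e x)^2}.
\]
Outside $S$, this is at most $\B_0(\tilde\phi|\cN)$. On $S$, the range $x\le1/\e$ also contributes at most $\B_0(\tilde\phi|\cN)$. The range $x>1/\e$ contributes at most
\[
\frac1\e\Big(1+\log\frac1{\e\cN}\Big)\le3\,\B_0(\tilde\phi|\cN),
\]
by \eqref{big}. Thus $\B_\e(g|N)\le4\B_0(\tilde\phi|\cN)$ everywhere. We conclude with \eqref{pyth}, \eqref{Z2} and \eqref{ext}.
\end{proof}

Conversely, the relative entropy controls the energy tail.

\begin{lem}\label{conv}
For all $R\ge0$, we have $\cE(g,R)\le C\,\cH_\e(g|\M)+Ce^{-cR^2}$.
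\end{lem}

\begin{proof}
Since $\M\in\cY$ and $\D(\M)=0$, Lemma \ref{fisher} gives $\frac13\le2b_\e\le C$. A ball of volume $2\e_{\rm sat}$ centred at the origin contains a point where $\M\le1/(2\e_{\rm sat})$. At that point $a_\e e^{-b_\e|v|^2}\le2\M\le1$. Hence $a_\e\le C$ and $\M\le Ce^{-|v|^2/6}$.

Young's inequality gives $\xi g\le\B_0(g|\M)+\M e^\xi$. Take $\xi=|v|^2/12$, integrate over $|v|\ge R$ and use \eqref{pinsker}.
\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (2) and (3)}
Inequality \eqref{eep} holds for $g=f(t)$ and almost every $t\ge1$, with a constant $C_2$ depending only on $\g$ and $\Lambda$. Indeed, case (i) of Proposition \ref{EEP} applies if $\e\le\e_1$. If $\e>\e_1$, part (1) with $\tau=1$ gives case (ii), with $\kappa$ depending only on $\g$ and $\Lambda$.

\emph{The upper bound in \textup{(2)}.} Let $\cT(t)$ be the integral on the right-hand side of (2), and let $\theta=k/|\g|$. Then
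\begin{equation}\label{T}
\cT(t)\ge t^{-\theta},\qquad\cT(t')\le(t/t')^\theta\,\cT(t)\qquad\text{for }1\le t'\le t .
\end{equation}
Use \eqref{eep} with the radius $R=R(t)$ defined by $R^{|\g|}=t/((\theta+1)C_2)$. There is $t_k\ge1$, depending only on $\g,\Lambda,k$, such that $R\ge2$ and $t\le(R/2)^{|\g|+1/2}$ for $t\ge t_k$. By Proposition \ref{reg} and \eqref{tailup}, for almost every $t\ge t_k$,
\[
\cH'(t)+\frac{\theta+1}t\,\cH(t)\le\frac{C_k}t\Big(\cE(\fin,R/2)+e^{-cR^{1/8}}\Big)\le\frac{C_k}t\,\cT(t).
\]
Multiply by $t^{\theta+1}$ and integrate. By \eqref{Hbound} and \eqref{T},
\[
t^{\theta+1}\cH(t)\le C_k+C_k\int_{t_k}^t(t')^\theta\,\cT(t')\dd t'\le C_k\,t^{\theta+1}\cT(t).
\]
For $1\le t\le t_k$, the bound follows directly from \eqref{Hbound} and \eqref{T}.

\emph{The lower bound in \textup{(2)}.} Take $R=(C_1t)^{1/|\g|}$. By \eqref{taillow} and Lemma \ref{conv},
\[
\cE(\fin,2R)\le C\,\cH(t)+Ce^{-cR^{1/8}}.
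\]
This holds for almost every $t\ge1$, and for every $t\ge1$ because the proof of Lemma \ref{conv} uses no regularity of $g$.

\emph{Part \textup{(3)}.} With $k=s-2$ we have $\cT(t)\le\bm m_s(\fin)\,t^{-(s-2)/|\g|}$. Together with \eqref{pinsker} and \eqref{Hbound}, this proves the decay estimate. For the moments, write
\[
\bm m_s(f(t))\le C_s+C_s\sum_{R=2^j,\ j\ge0}R^{s-2}\,\cE(f(t),2R).
\]
By \eqref{tailup}, the terms with $R^{|\g|}\ge t$ add up to at most
\[
C_s+C\sum_{R=2^j}R^{s-2}\,\cE(\fin,R)\le C_s\,\bm m_s(\fin).
\]
By Lemma \ref{conv} and the decay estimate, the other terms add up to at most
\[
C_s+C_s\,t^{(s-2)/|\g|}\,\cH(t)\le C_s\,\bm m_s(\fin).
\]
This completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Assume that $\cE(\fin,R)=O(R^{-\alpha|\g|})$, and take $k>\alpha|\g|$. With $R=t^{1/|\g|}$, a dyadic decomposition gives
\[
\cT(t)\le C_kR^{-k}+C_k\sum_{1\le2^j\le R}(2^j/R)^k\,\cE(\fin,2^j)=O(t^{-\alpha}).
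\]
Hence $\cH(t)=O(t^{-\alpha})$. The converse implication and the last assertion follow from the lower bound in (2), whose error term decays faster than any power of $t$.
\end{proof}

\end{document}
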